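\documentclass[11pt]{amsart}

\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\begin{abstract}
Davidov, Ivanov and Minchev proved that the contact structure on the twistor space of a
quaternionic contact manifold is normal exactly when the component $T^0$ of the torsion of the
Biquard connection is zero. We give a short proof, valid in all dimensions, which uses the Jacobi
identity in place of curvature computations.
\end{abstract}

\title[Normality of the quaternionic contact twistor space]
{A short proof of the normality criterion for the quaternionic contact twistor space}
\author{Claude}
\date{Autonomous unpublished manuscript}

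\maketitle
\tableofcontents

\section{Introduction}

Quaternionic contact (QC) structures were defined by Biquard \cite{Biq} in his study of the
conformal infinities of quaternionic K\"ahler metrics. Such a structure on a manifold $M^{4n+3}$
is a distribution $H$ of rank $4n$ carrying a metric and a compatible $2$-sphere of complex
structures. These spheres form a bundle $\cZ\to M$, the twistor space. It has a natural CR
structure, whose integrability was proved in \cite{Biq} for $n>1$ and by Duchemin \cite{D} for
$n=1$. Alt \cite{Alt} later recovered this CR structure from parabolic geometry, and a
paraquaternionic version is studied in \cite{IMT}.

The metric on $H$ determines a linear connection on $M$, the Biquard connection, and a contact form
on $\cZ$ with Reeb field $\chi$. Davidov, Ivanov and Minchev \cite{DIM} proved that the resulting
contact structure is normal if and only if a certain component $T^0$ of the torsion of the
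connection vanishes. Their proof, the only one known to us, computes all components of the Lie
derivative along $\chi$ of a pseudo-Riemannian metric on $\cZ$. The component along $H$ is given by
$T^0$, which settles the necessity. The difficulty lies in the sufficiency, where three further
families of curvature identities have to be verified. This is done in \cite{DIM} by means of
consequences of the Bianchi identities found in \cite{IMV,IV}, and it involves second derivatives
of the torsion and of the scalar curvature.

The aim of this note is to prove the same result (Theorem~\ref{main}) without computing the
remaining components. Normality means that $\chi$ preserves the bundle $E$ of $(0,1)$-vectors. The
vectors of $E$ that project into $H\otimes\CC$ form a subbundle $K$ of corank one, and $K$
generates $E$ under the Lie bracket. So it is enough to show that $[\chi,K]\subset E$. When
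$T^0=0$, the obstruction to this inclusion is a linear form on $K$, and one application of the
Jacobi identity shows that this form is zero.

From QC geometry we need only the Biquard connection and the algebraic form of its torsion, which
are recalled in Section~\ref{s:qc} and are also the starting point of \cite{DIM}. The curvature
tensor does not enter the proof. The integrability of the CR structure, which is quoted in
\cite{DIM}, is obtained along the way.

Several ingredients have antecedents. Formula \eqref{deta} and the first formula of
Lemma~\ref{brackets} are complex forms of computations in \cite{DIM}, and are proved afresh here.
The complex contact form $\theta$ goes back to \cite{Biq}, and describing a twistor CR structure as
the kernel of a $2$-form is an idea of LeBrun \cite{LeB} in dimension three. The tensor $L$ of
Section~\ref{s:normal} is, up to a constant, Webster's torsion \cite{W}, and our use of the Jacobi
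identity is a connection-free form of the Codazzi equation
$A_{\alpha\beta,\gamma}=A_{\alpha\gamma,\beta}$ for this torsion \cite{Lee}. What we believe to be
new is the observation that, on $\cZ$, this identity forces $L$ to vanish as soon as it vanishes on
$K$.

\section{Quaternionic contact structures and the torsion of the Biquard connection}\label{s:qc}

This section fixes the notation and lists the facts that we use without proof.

\medskip

{\bf Convention}.
\begin{enumerate}[a)]
\item $(r,s,t)$ stands for a cyclic permutation of $(1,2,3)$, and $i=\sqrt{-1}$.
\item For $1$-forms, $(\alpha\wedge\beta)(A,B)=\alpha(A)\beta(B)-\alpha(B)\beta(A)$ and
$d\alpha(A,B)=A\alpha(B)-B\alpha(A)-\alpha([A,B])$.
\item Tensors, connections and brackets are extended complex multilinearly. For a vector field $A$
and a bundle $E$, we write $A\in E$ if $A$ is a local section of $E$.
\end{enumerate}

\medskip

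Let $\dim M=4n+3$, $n\ge1$. A \emph{QC structure} $(H,g,Q)$ on $M$ is a distribution $H$ of rank
$4n$ with a positive definite metric $g$ and a rank three bundle $Q\subset\operatorname{End}(H)$,
subject to the following condition. Locally $H$ is the common kernel of $1$-forms
$\eta_1,\eta_2,\eta_3$, and $Q$ has a frame $I_1,I_2,I_3$, such that
\[
I_s^2=-\mathrm{Id},\qquad I_1I_2=-I_2I_1=I_3,\qquad d\eta_s(X,Y)=2g(I_sX,Y),\quad X,Y\in H.
\]
The bundle $Q$ is given the metric and the orientation for which these frames are orthonormal and
positive. For $n>1$ there is a unique complement $V$ of $H$ whose frame $\xi_1,\xi_2,\xi_3$ dual to
$\eta_1,\eta_2,\eta_3$ satisfies $d\eta_p(\xi_q,X)=-d\eta_q(\xi_p,X)$ for all $p,q$ and $X\in H$
\cite{Biq}. For $n=1$ the existence of $V$ is Duchemin's condition \cite{D}, which we include in
the definition, as in \cite{DIM}.

The assignment $I_s\mapsto\xi_s$ is a well-defined isomorphism $Q\to V$, written $I\mapsto\xi_I$.
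We extend $g$ to $TM$ by making the $\xi_s$ orthonormal and orthogonal to $H$. We let $Q$ act by
zero on $V$ and put $\omega_s=g(I_s\,\cdot,\cdot)$.

The \emph{Biquard connection} $\nabla$ \cite{Biq,D} preserves $H$, $V$, $g$, $Q$ and the
isomorphism $I\mapsto\xi_I$. Its torsion $T$ has the following form (\cite{Biq,IMV}; the formulas
are collected in \cite[Section~2]{IV}). For $X,Y\in H$ we have $T(X,Y)=-[X,Y]_V$ and
$T(\xi_s,X)\in H$. Moreover $T(\xi_s,\xi_t)_V=-S\xi_r$ for a function $S$ on $M$, whose value will
not matter. These three statements give
\begin{equation}\label{torV}
g(T(\cdot,\cdot),\xi_r)=2\omega_r-S\,\eta_s\wedge\eta_t .
\end{equation}
The endomorphisms $T(\xi_I,\cdot)$ of $H$ are expressed through two symmetric $2$-tensors $T^0$ and
$U$ on $H$:
\begin{equation}\label{torH}
g(T(\xi_I,X),Y)=-\tfrac14\bigl(T^0(IX,Y)+T^0(X,IY)\bigr)+U(IX,Y).
\end{equation}
For $X,Y\in H$ and every unit $I\in Q$, these tensors satisfy
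\begin{equation}\label{types}
T^0(X,Y)+\sum_{s=1}^3T^0(I_sX,I_sY)=0,\qquad U(IX,IY)=U(X,Y).
\end{equation}
In particular,
\begin{equation}\label{equiv}
T^0=0\quad\Longleftrightarrow\quad T^0(I\,\cdot,I\,\cdot)=T^0\ \text{ for every unit } I\in Q.
\end{equation}

\section{The twistor space and its structure equations}\label{s:tw}

The \emph{twistor space} is the unit sphere bundle $\pi:\cZ\to M$ of $Q$. We pull back $TM$, $Q$
and $\nabla$ to $\cZ$. For a vector field $A$ on $\cZ$, let $\hat A=\pi_*A$, a section of
$\pi^*TM$. The definition of the torsion pulls back to the identity
\begin{equation}\label{pull}
\pi_*[A,B]=\nabla_A\hat B-\nabla_B\hat A-T(\hat A,\hat B).
\end{equation}
From now on $I$ denotes the tautological section of $\pi^*Q$. The vertical bundle of $\cZ$ is
$I^\perp\subset\pi^*Q$, and $\nabla_AI$ is the vertical component of $A$. Horizontal lifts are
marked by a superscript $h$.

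Complete $I_1=I$ to a local positive orthonormal frame $I_1,I_2,I_3$ of $\pi^*Q$. The symbols
$\xi_s,\eta_s,\omega_s$ will now refer to this frame, so that $\eta_s$ and $\omega_s$ are forms on
$\cZ$:
\[
\xi_s=\xi_{I_s},\qquad \eta_s(A)=g(\xi_s,\hat A),\qquad \omega_s(A,B)=g(I_s\hat A,\hat B).
\]
The almost contact structure $(\Phi,\chi,\eta)$ of \cite{Biq,DIM} is given by $\eta=\eta_1$,
$\chi=\xi_1^h$ and
\[
\Phi\chi=0,\qquad \Phi X^h=(IX)^h,\qquad \Phi\xi_2^h=\xi_3^h,\qquad \Phi\xi_3^h=-\xi_2^h,\qquad
\Phi a=I\circ a,
\]
where $X\in H$ and $a$ is vertical. It does not depend on the choice of $I_2,I_3$.

Let $\cD\subset T\cZ\otimes\CC$ be the kernel of $\eta$, and let $E\subset\cD$ be the
$(-i)$-eigenbundle of $\Phi$. Consider the vertical field $v=I_2-iI_3$, the horizontal field
$w=\xi_2^h-i\xi_3^h$, and the bundle $H^{0,1}=\{(X+iIX)^h: X\in H\}$. Then
\[
E=K\oplus\CC\bar w,\qquad\text{where}\quad K=H^{0,1}\oplus\CC\bar v .
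\]
Define real $1$-forms $\alpha_s$ by $\nabla I_r=\alpha_t\otimes I_s-\alpha_s\otimes I_t$, and set
\[
\theta=\eta_2+i\eta_3,\qquad \beta=\alpha_3-i\alpha_2,\qquad \Omega=\omega_2+i\omega_3 .
\]
The vertical component of $A$ is $\alpha_3(A)I_2-\alpha_2(A)I_3$. Hence the forms
$\eta,\theta,\bar\theta,\beta,\bar\beta$ vanish on $H^h$ and are dual to
$\chi,\frac12w,\frac12\bar w,\frac12v,\frac12\bar v$. In particular $K=E\cap\ker\bar\theta$. Since
$I_2+iI_3=I_2(1-iI)$, the kernel of $\Omega$ on $H^h\otimes\CC$ is $H^{0,1}$. By conjugation,
$\bar\Omega$ is non-degenerate on $H^{0,1}$.

\begin{lemma}\label{structure}
The following equations hold on $\cZ$:
\begin{align}
d\eta&=2\omega_1+\tfrac12(\beta\wedge\bar\theta+\bar\beta\wedge\theta)
-\tfrac i2S\,\theta\wedge\bar\theta,\label{deta}\\
d\theta&=2\Omega+\eta\wedge\beta-i(\alpha_1+S\eta)\wedge\theta.\label{dtheta}
\end{align}
\end{lemma}

\begin{proof}
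By \eqref{pull},
\[
d\eta_r(A,B)=g(\nabla_A\xi_r,\hat B)-g(\nabla_B\xi_r,\hat A)+g(\xi_r,T(\hat A,\hat B)).
\]
Substituting $\nabla\xi_r=\alpha_t\otimes\xi_s-\alpha_s\otimes\xi_t$ and \eqref{torV}, we get the
usual structure equations (cf.\ \cite[Proposition~3.1]{IV1}), now on $\cZ$:
\[
d\eta_r=2\omega_r+\alpha_t\wedge\eta_s-\alpha_s\wedge\eta_t-S\,\eta_s\wedge\eta_t .
\]
The case $r=1$ is \eqref{deta}. The cases $r=2,3$ are the real and imaginary parts of
\eqref{dtheta}.
\end{proof}

\begin{cor}\label{levi}
We have $d\eta(\chi,\cdot)=0$ and $d\eta(v,\cdot)=\bar\theta$. The form $d\eta$ is non-degenerate
on $\cD$, and the $d\eta$-orthogonal complements of $E$ and $K$ in $\cD$ are
\[
E^\perp=E,\qquad K^\perp=E\oplus\CC v .
\]
\end{cor}

\begin{proof}
The two contractions and the non-degeneracy are read off from \eqref{deta}. The forms
$\omega_1,\theta,\beta$ restrict to zero on $E$, hence so does $d\eta$. Thus $E\subset E^\perp$ and
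$E\oplus\CC v\subset K^\perp$. Both inclusions are equalities, because $\cD$, $E$, $K$ have ranks
$4n+4$, $2n+2$, $2n+1$.
\end{proof}

\begin{cor}\label{integrable}
We have $[E,\ker\theta]\subset\ker\theta$ and $[E,E]\subset E$. Moreover,
\begin{equation}\label{generate}
\bar\theta([X,Y])=-2\bar\Omega(X,Y),\qquad X,Y\in K,
\end{equation}
and $E$ is spanned by the sections of $K$ and their brackets.
\end{cor}

\begin{proof}
On $\ker\theta$ the form $d\theta$ equals $2\Omega+\eta\wedge\beta$, so the kernel of this
restriction is $H^{0,1}\oplus\CC\bar v\oplus\CC\bar w=E$. For $A,B\in\ker\theta$ we have
$d\theta(A,B)=-\theta([A,B])$. Hence the sections of $E$ are exactly the fields $A\in\ker\theta$
with $[A,\ker\theta]\subset\ker\theta$. By the Jacobi identity, such fields are closed under the
bracket.

Formula \eqref{generate} follows from the conjugate of \eqref{dtheta}, since $\eta$ and
$\bar\theta$ vanish on $K$. Near any point we can choose $X,Y\in K$ with $\bar\Omega(X,Y)\ne0$, and
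then $E=K\oplus\CC[X,Y]$.
\end{proof}

\section{Normality of the twistor contact structure}\label{s:normal}

Let $u$ be the coordinate on $\R$, and let $J$ be the almost complex structure on $\cZ\times\R$
that agrees with $\Phi$ on $\ker\eta$ and sends $\chi$ to $\partial_u$. The structure
$(\Phi,\chi,\eta)$ is \emph{normal} if $J$ is integrable. This is equivalent to the vanishing of
the tensor $N^1=[\Phi,\Phi]+d\eta\otimes\chi$; see \cite[Chapter~6]{Bl}, where $d\eta$ is
normalized to be half of ours.

The $(-i)$-eigenbundle of $J$ is $E\oplus\CC(\chi+i\partial_u)$. We know that $[E,E]\subset E$, and
for a field $A\in E$ on $\cZ$ the bracket $[\chi+i\partial_u,A]=[\chi,A]$ has no
$\partial_u$-component. Therefore
\begin{equation}\label{normal}
(\Phi,\chi,\eta)\ \text{is normal}\quad\Longleftrightarrow\quad[\chi,E]\subset E .
\end{equation}

By Corollary~\ref{levi} and Cartan's formula, the flow of $\chi$ preserves $\eta$, hence also $\cD$
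and $d\eta$. Put
\[
L(A,B)=d\eta([\chi,A],B),\qquad A,B\in E.
\]
Differentiating the identity $d\eta(A,B)=0$ along $\chi$ shows that $L$ is \emph{symmetric}.

\begin{lemma}\label{brackets}
For $X,Y\in K$ we have
\[
L(X,Y)=T^0(\hat X,\hat Y),\qquad d\eta([v,X],Y)=-\bar\Omega(X,Y).
\]
\end{lemma}

\begin{proof}
The projections $\hat X,\hat Y$ lie in $H\otimes\CC$ and satisfy $I\hat X=-i\hat X$,
$I\hat Y=-i\hat Y$. In particular $g(I\,\cdot,\hat Y)=ig(\cdot,\hat Y)$.

Let $A$ be $\chi$ or $v$. Then $\theta(A)=0$, so $\theta([A,X])=0$ by Corollary~\ref{integrable}.
As $\theta,\bar\theta,\beta$ vanish on $Y$, only the term $2\omega_1$ of \eqref{deta} contributes
to $d\eta([A,X],Y)$. Both $\hat A$ and $\nabla_X\hat A$ lie in $V\otimes\CC$, so \eqref{pull} gives
\[
d\eta([A,X],Y)=2ig(\pi_*[A,X],\hat Y)=2ig(\nabla_A\hat X,\hat Y)-2ig(T(\hat A,\hat X),\hat Y).
\]
Differentiating $(I+i)\hat X=0$ along $A$ and pairing with $\hat Y$, we find
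$2ig(\nabla_A\hat X,\hat Y)=-g((\nabla_AI)\hat X,\hat Y)$. Thus
\[
d\eta([A,X],Y)=-g((\nabla_AI)\hat X,\hat Y)-2ig(T(\hat A,\hat X),\hat Y).
\]
For $A=v$ we have $\hat A=0$ and $\nabla_AI=I_2-iI_3$, which gives the second formula. For $A=\chi$
we have $\nabla_AI=0$ and $\hat A=\xi_I$. The $I$-invariance of $U$ gives $U(\hat X,\hat Y)=0$, so
$g(T(\xi_I,\hat X),\hat Y)=\frac i2T^0(\hat X,\hat Y)$ by \eqref{torH}. This gives the first
formula.
\end{proof}

\begin{thrm}[Davidov--Ivanov--Minchev]\label{main}
Let $M$ be a QC manifold of dimension $4n+3$, $n\ge1$. The structure $(\Phi,\chi,\eta)$ on its
twistor space is normal if and only if $T^0=0$.
\end{thrm}

\begin{proof}
If the structure is normal, then $L=0$ by \eqref{normal} and $E^\perp=E$. Lemma~\ref{brackets}
gives $T^0(X+iIX,Y+iIY)=0$ for every $I\in\cZ$ and all $X,Y\in H_{\pi(I)}$. The real part of this
equation is $T^0(IX,IY)=T^0(X,Y)$, so $T^0=0$ by \eqref{equiv}.

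Now let $T^0=0$. By Lemma~\ref{brackets} and Corollary~\ref{levi},
$[\chi,K]\subset K^\perp=E\oplus\CC v$. Hence we can write
\begin{equation}\label{b}
[\chi,X]\equiv b(X)\,v\pmod E,\qquad X\in K.
\end{equation}
Modulo $E$ the left-hand side is linear over functions, so $b$ is a local section of $K^*$. We
claim that $b=0$.

Let $X,Y\in K$. The Jacobi identity, \eqref{b} and $[E,E]\subset E$ give
\[
[\chi,[X,Y]]=[[\chi,X],Y]+[X,[\chi,Y]]\equiv b(X)[v,Y]-b(Y)[v,X]\pmod{E\oplus\CC v}.
\]
Apply $d\eta(\cdot,X)$, which vanishes on $E\oplus\CC v$. By the second formula of
Lemma~\ref{brackets} and the skew-symmetry of $\bar\Omega$,
\[
L([X,Y],X)=b(X)\,\bar\Omega(X,Y).
\]
On the other hand, \eqref{b}, Corollary~\ref{levi} and \eqref{generate} give
\[
L(X,[X,Y])=b(X)\,\bar\theta([X,Y])=-2b(X)\,\bar\Omega(X,Y).
\]
Since $L$ is symmetric, $b(X)\bar\Omega(X,Y)=0$ for all $X,Y\in K$. At each point the kernel of
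$\bar\Omega$ on $K$ is the line $\CC\bar v$, so $b$ vanishes on all vectors of $K$ outside this
line. These vectors span $K$, and the claim follows.

Thus $[\chi,K]\subset E$. The Jacobi identity above then shows that $[\chi,[X,Y]]\in E$ for
$X,Y\in K$. The sections of $K$ and their brackets span $E$ by Corollary~\ref{integrable}, so
$[\chi,E]\subset E$. By \eqref{normal}, the structure is normal.
\end{proof}

Finally, we recover the second formulation given in \cite{DIM}. Let $Ric$ and $Scal$ be the Ricci
tensor and the scalar curvature of $\nabla$, with traces taken over $H$. By
\cite[Theorem~3.12]{IMV}, on $H$ one has
\[
Ric=(2n+2)T^0+(4n+10)U+\frac{Scal}{4n}\,g .
\]
The last two terms are invariant under every $I\in\cZ$. Hence \eqref{equiv} turns
Theorem~\ref{main} into the following statement.

\begin{thrm}[Davidov--Ivanov--Minchev]
The structure $(\Phi,\chi,\eta)$ is normal if and only if $Ric(IX,IY)=Ric(X,Y)$ for every
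$I\in\cZ$ and all $X,Y\in H_{\pi(I)}$.
\end{thrm}

\end{document}
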